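\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wog}{\mathcal{W}_1(\mathbf{G})}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Tripods and the rigidity of $\mathcal{W}_1(\mathbf{G})$]{Tripods and the isometric rigidity of $\mathcal{W}_1(\mathbf{G})$ over Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Balogh, Titkos and Virosztek: if a Carnot group $\bG$ carries a horizontally strictly convex norm, then every isometry of the Wasserstein space $\Wog$ is induced by an isometry of $\bG$. The proof consists of two observations. The Dirac masses are exactly the points of $\Wog$ that are not centres of tripods, and an isometry fixing the Dirac masses cannot decrease the weight of an atom. The argument works in every step, including step one, where it applies to all strictly convex norms on $\R^n$.
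\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: motivation and main result}

When one metric space is built from another, it is natural to ask whether the construction creates new symmetries. For the Wasserstein space $\cW_p(X)$, each isometry $\psi$ of $X$ gives an isometry $\psi_\#$ by push-forward, and $\cW_p(X)$ is called \emph{isometrically rigid} if it has no others. The study of this property goes back to Kloeckner \cite{K} and Bertrand and Kloeckner \cite{BK}, who treated $p=2$. The case $p=1$ has its own features: Geh\'er, Titkos and Virosztek showed that $\cW_1(\R)$ is rigid while $\cW_1([0,1])$ is not \cite{GTV1}. They also proved rigidity over separable Hilbert spaces and over spaces with a strict triangle inequality \cite{GTV2}. After treating the Heisenberg group for $p>1$ in \cite{BTV1}, Balogh, Titkos and Virosztek obtained the following result, which is the subject of this note.

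\begin{theorem}[{\cite[Theorem 1.1]{BTV2}}]\label{main}
Let $\bG$ be a Carnot group, with the metric induced by a horizontally strictly convex norm. Then every isometry $\Phi$ of $\Wog$ equals $\psi_\#$ for some isometry $\psi$ of $\bG$.
\end{theorem}

The hypothesis holds for the Kor\'anyi and Lee--Naor norms on the Heisenberg group \cite{BFS}, and every Carnot group admits such a norm \cite[Theorem 1.2]{BTV2}.

The proof in \cite{BTV2} classifies the pairs of measures joined by a unique geodesic and determines when this geodesic can be extended. It then perturbs finitely supported measures into general position and inducts on the size of the support. An induction of this kind already occurs in \cite[Theorem 4.6]{GTV2}, and related uniqueness arguments are used in the recent papers \cite{BSTV2,S}.

Our proof needs none of these four ingredients. We keep the customary plan of treating Dirac masses first and finitely supported measures second, but carry out both parts differently.
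\begin{itemize}
\item A measure with at least two points in its support can be moved in three mutually opposite directions in $\Wog$, and a Dirac mass cannot (Lemma \ref{dirac}).
\item If an isometry fixes the Dirac masses, then sliding an atom a short distance shows that the image measure has at least as much mass at the same place (Lemma \ref{atoms}).
\end{itemize}
One computation, with a product coupling, is the same as in the proof of \cite[Proposition 2.4]{BSTV1}, where Dirac masses over strictly convex normed spaces are characterized by a different property. The idea of determining atoms one at a time appears in \cite{GTV2}, where it is realized by finite differences of the function $x\mapsto d_1(\delta_x,\mu)$. We have not met the tripod criterion or the sliding argument in earlier work.

The proof in \cite{BTV2} uses non-horizontal directions, and so concerns groups of step at least two. Ours also covers step one, that is, $\R^n$ with an arbitrary strictly convex norm. For $C^2$-smooth norms this case is contained in \cite[Theorem 1.1]{BSTV1}.

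Section \ref{prelim} contains the definitions and three elementary properties of $\bG$. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Preliminaries on measures and horizontal lines}\label{prelim}

Let $(X,d)$ be a complete separable metric space, and write $B(x,r)$ and $\overline B(x,r)$ for its open and closed balls. An \emph{isometry} is a distance-preserving bijection. The space $\cW_1(X)$ consists of the Borel probability measures on $X$ with finite first moment, with the metric
\[
d_1(\mu,\nu)=\inf_{\Pi}\iint d(u,v)\dd\Pi(u,v),
\]
where $\Pi$ runs over the couplings of $\mu$ and $\nu$. We use two textbook facts: the infimum is attained, and finitely supported measures are dense in $\cW_1(X)$ \cite[Theorems 4.1 and 6.18]{V}. Directly from the definition,
\begin{equation}\label{easy}
d_1(\delta_x,\mu)=\int d(x,u)\dd\mu(u)
\qquad\text{and}\qquad
d_1(\mu,\nu)\geq\int f\dd(\nu-\mu)
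\end{equation}
for every $x\in X$ and every $1$-Lipschitz $f\colon X\to\R$.

The following notions will be used both in $\bG$ and in $\Wog$.

\begin{definition}
In a metric space, a point $v$ is \emph{between} $u$ and $w$ if $d(u,w)=d(u,v)+d(v,w)$. It is \emph{strictly between} them if, in addition, $v\notin\{u,w\}$. We call $v$ a \emph{tripod centre} if there are points $v_1,v_2,v_3$ such that $v$ is strictly between $v_i$ and $v_j$ for all $i\neq j$.
\end{definition}

A \emph{Carnot group} is a connected, simply connected Lie group $\bG$ whose Lie algebra is stratified as $V_1\oplus\dots\oplus V_k$, with $k\geq1$, $V_k\neq0$, $[V_1,V_j]=V_{j+1}$ for $j<k$, and $[V_1,V_k]=0$. Its exponential map is bijective. For $\lambda>0$, the dilation $D_\lambda$ is the automorphism whose differential acts on $V_j$ as multiplication by $\lambda^j$. A \emph{homogeneous norm} is a function $N\colon\bG\to[0,\infty)$ that vanishes exactly at the identity $e$ and satisfies
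\[
N(q^{-1})=N(q),\qquad N(qq')\leq N(q)+N(q'),\qquad N(D_\lambda q)=\lambda N(q).
\]
The left-invariant metric $d(q,q')=N(q^{-1}q')$ induces the manifold topology (see \cite{LR}), so it is separable and, by local compactness and left invariance, complete.

\begin{definition}[\cite{BFS,BTV2}]\label{hsc}
A homogeneous norm $N$ is \emph{horizontally strictly convex} if, for $q,q'\neq e$, the equality $N(qq')=N(q)+N(q')$ forces $q,q'\in\exp(\R Z)$ for some $Z\in V_1$.
\end{definition}

We fix such a norm for the rest of the paper. The next lemma contains all the geometry we need.

\begin{lemma}\label{geometry}
The metric space $(\bG,d)$ has the following properties.
\begin{itemize}
\item[(a)] For every $a\in\bG$ and $r>0$, the point $a$ is strictly between two points of $B(a,r)$.
\item[(b)] No point is a tripod centre.
\item[(c)] If $u\neq v$, $u$ is between $x$ and $v$, and $v$ is between $u$ and $y$, then
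\[
d(x,y)=d(x,u)+d(u,v)+d(v,y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Call a set $q\exp(\R Z)$ with $0\neq Z\in V_1$ a \emph{line}. Every line is isometric to $\R$, since
\[
d(q\exp(sZ),q\exp(tZ))=|t-s|\,N(\exp Z).
\]
Every point lies on a line, which gives (a). Two distinct points $u,v$ lie on at most one line, namely $u\exp(\R\log(u^{-1}v))$. Finally, if $v$ is strictly between $u$ and $w$, then Definition \ref{hsc}, applied to $u^{-1}v$ and $v^{-1}w$, puts $u,v,w$ on a line.

For (b), suppose that $v_1,v_2,v_3$ make $v$ a tripod centre. All four points lie on the line through $v$ and $v_1$. Two of the $v_i$ then lie on the same side of $v$, a contradiction.

Statement (c) is one of the hypotheses if $x=u$ or $v=y$. Otherwise $x$ and $y$ both lie on the line through $u$ and $v$, and the four points occur on it in the order $x,u,v,y$.
\end{proof}

\section{Rigidity of $\Wog$: Proof of Theorem \ref{main}}\label{proof}

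We begin with a metric description of the Dirac masses.

\begin{lemma}\label{dirac}
A measure $\mu\in\Wog$ is a Dirac mass if and only if it is not a tripod centre of $\Wog$.
\end{lemma}

\begin{proof}
Suppose that $\mu_1,\mu_2,\mu_3$ make $\delta_x$ a tripod centre. For $i\neq j$, the product coupling and \eqref{easy} give
\[
\iint\big(d(u,x)+d(x,v)-d(u,v)\big)\dd\mu_i(u)\dd\mu_j(v)
\leq d_1(\mu_i,\delta_x)+d_1(\delta_x,\mu_j)-d_1(\mu_i,\mu_j)=0.
\]
The integrand is continuous and non-negative, so it vanishes on $\supp\mu_i\times\supp\mu_j$. Since $\mu_i\neq\delta_x$, we can pick $x_i\in\supp\mu_i\setminus\{x\}$. These three points make $x$ a tripod centre of $\bG$, contrary to Lemma \ref{geometry}(b).

Now suppose that $\mu$ is not a Dirac mass. Choose distinct $a_1,a_2,a_3\in\supp\mu$ if possible; otherwise write $\supp\mu=\{a_1,a_3\}$ and put $a_2=a_1$. Take $r>0$ with $d(a_i,a_j)\geq6r$ whenever $a_i\neq a_j$, and let $B_i=B(a_i,r)$. By Lemma \ref{geometry}(a) we can pick $p_i\in B_i\setminus\{a_i\}$, and if $a_1=a_2$ we can arrange that $a_1$ is between $p_1$ and $p_2$. Collapse the mass in $B_i$ to $p_i$:
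\[
\mu_i=\mu|_{\bG\setminus B_i}+\mu(B_i)\delta_{p_i},
\qquad
c_i=\int_{B_i}d(u,p_i)\dd\mu(u).
\]
Then $d_1(\mu,\mu_i)\leq c_i$, and $\mu_i\neq\mu$ because $a_i\notin\supp\mu_i$. By the triangle inequality, $\mu$ is a tripod centre once we show that $d_1(\mu_i,\mu_j)\geq c_i+c_j$ for $i<j$. For any $1$-Lipschitz $f$, \eqref{easy} gives
\begin{equation}\label{test}
d_1(\mu_i,\mu_j)\geq\int_{B_i}\big(f(u)-f(p_i)\big)\dd\mu(u)+\int_{B_j}\big(f(p_j)-f(u)\big)\dd\mu(u).
\end{equation}
If $a_i\neq a_j$, take
\[
f(u)=\max\big\{\min\{d(u,p_i),2r\},\ 4r-d(u,p_j)\big\}.
\]
This function equals $d(u,p_i)$ on $B_i$ and $4r-d(u,p_j)$ on $B_j$, so the right side of \eqref{test} is $c_i+c_j$. If $a_i=a_j$, then $(i,j)=(1,2)$ and $\mu|_{B_1}=\mu|_{B_2}=m\delta_{a_1}$ for some $m>0$. With $f(u)=d(u,p_1)$, the right side of \eqref{test} is $m\,d(p_1,p_2)=c_1+c_2$.
\end{proof}

The second lemma passes from Dirac masses to arbitrary atoms.

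\begin{lemma}\label{atoms}
If an isometry $\Psi$ of $\Wog$ fixes every Dirac mass, then $\Psi(\mu)(\{x\})\geq\mu(\{x\})$ for all $\mu\in\Wog$ and $x\in\bG$.
\end{lemma}

\begin{proof}
Let $m=\mu(\{x\})$, take $y\neq x$, and put $\ell=d(x,y)$. Slide the atom from $x$ to $y$, obtaining $\nu=\mu+m(\delta_y-\delta_x)$. Clearly $d_1(\mu,\nu)\leq m\ell$, and then \eqref{easy} gives
\[
d_1(\mu,\nu)=d_1(\delta_x,\nu)-d_1(\delta_x,\mu)=d_1(\delta_y,\mu)-d_1(\delta_y,\nu)=m\ell.
\]
Since $\Psi$ fixes $\delta_x$ and $\delta_y$, the same identities hold for $\Psi(\mu)$ and $\Psi(\nu)$. For an optimal coupling $\Pi$ of these two measures, they read
\begin{equation}\label{three}
\iint d(u,v)\dd\Pi=\iint\big(d(x,v)-d(x,u)\big)\dd\Pi=\iint\big(d(u,y)-d(v,y)\big)\dd\Pi=m\ell.
\end{equation}
The second and third integrands are pointwise at most the first, so all three agree $\Pi$-almost everywhere. Thus, for almost every $(u,v)$, the point $u$ is between $x$ and $v$, and $v$ is between $u$ and $y$. By Lemma \ref{geometry}(c), either $u=v$ or $d(x,u)+d(u,v)\leq\ell$. In other words, only mass in $\overline B(x,\ell)$ moves, and it moves by at most $\ell$. Hence \eqref{three} yields
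\[
m\ell\leq\ell\cdot\Psi(\mu)\big(\overline B(x,\ell)\big).
\]
Divide by $\ell$ and let $y\to x$, which is possible by Lemma \ref{geometry}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Both $\Phi$ and $\Phi^{-1}$ preserve tripod centres, so $\Phi$ permutes the Dirac masses by Lemma \ref{dirac}. Write $\Phi(\delta_x)=\delta_{\psi(x)}$. Since $d_1(\delta_x,\delta_y)=d(x,y)$, the bijection $\psi$ is an isometry of $\bG$.

\emph{Step 2.} The isometry $\Psi=(\psi^{-1})_\#\circ\Phi$ fixes every Dirac mass. If $\mu$ is finitely supported, Lemma \ref{atoms} gives $\Psi(\mu)\geq\mu$, and so $\Psi(\mu)=\mu$ because both have total mass one. By density, $\Psi$ is the identity, that is, $\Phi=\psi_\#$.
\end{proof}

We end by recording the generality of the argument.

\begin{remark}
Section \ref{proof} uses the group only through Lemma \ref{geometry}. Therefore $\cW_1(X)$ is isometrically rigid for every complete separable metric space $X$ with properties (a)--(c). Examples are the non-zero separable strictly convex Banach spaces and the Cartan--Hadamard manifolds: the proof of Lemma \ref{geometry} applies to them with affine lines and complete geodesics, respectively. Property (a) cannot simply be omitted, since $[0,1]$ satisfies (b) and (c) but $\cW_1([0,1])$ is not rigid \cite{GTV1}.
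\end{remark}

\end{document}
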